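\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[The remainder in the average Weyl's law]{On the remainder in the average
Weyl's law for moonshine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
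Jorgenson, Smajlovi\'c and Then proved that the remainder $S_N$ in Weyl's law
for the moonshine group $\Gamma_0(N)^+$ satisfies
$\int_0^TS_N(t)\,dt=O_N(T/\log^2T)$. We bound this integral from above and below
with explicit leading constants, uniformly in the square-free level $N$ and in
$T\ge1$. For the modular group our constants are one quarter of those of Booker
and Platt at every large height, and one ninth outside an exceptional set whose
density has a power saving. The second statement uses test functions beyond the
range of the method of Li and Sarnak. We deduce bounds for the mean square of
$S_N$ and for the number of distinct eigenvalues. We also show that arbitrarily
many moonshine groups can share a signature while having different Weyl's laws.
\end{abstract}
\maketitle

\section{Introduction}

Let $N=p_1\cdots p_r\ge1$ be square-free. The moonshine group $\Gamma_0(N)^+$
consists of the matrices
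\begin{equation}\label{group}
e^{-1/2}\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a,b,c,d\in\Z,\quad
ad-bc=e>0,\quad e\mid N,\quad e\mid a,\quad e\mid d,\quad N\mid c.
\end{equation}
It is generated by $\Gamma_0(N)$ and the Atkin--Lehner involutions. The quotient
$X_N$ of the upper half plane has one cusp \cite{JST}. We write
$(g;m_1,\dots,m_l;1)$ for its signature and
\[
V=\frac{\pi}{3}\prod_{p\mid N}\frac{p+1}{2}
\]
for its volume.

Let $\lambda_j=1/4+t_j^2$, $j\ge0$, be the discrete eigenvalues of the Laplacian
on $X_N$, listed with multiplicity, with $\lambda_0=0$ and with $t_j>0$ when
$\lambda_j>1/4$. Let $n_N$ be the number of eigenvalues below $1/4$, let
$m_{1/4,N}$ be the multiplicity of $1/4$, and let $\mathcal N_N(T)$ count the
$j$ with $0<t_j\le T$. Jorgenson, Smajlovi\'c and Then \cite[Theorem 1]{JST}
wrote $\mathcal N_N=\M_N+S_N$ with an explicit main term
\[
\M_N(T)=\frac{V}{4\pi}T^2-\frac{2T\log T}{\pi}
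+\frac{T}{\pi}\Bigl(2+\log\frac{\pi}{2N}\Bigr)+O_N(1),
\]
whose exact form we fix in \eqref{defM} below. Using Hejhal's general estimates
\cite[Ch.~10, Theorem 2.29]{Hej}, they obtained the average and the classical
Weyl's laws
\begin{equation}\label{old}
\int_0^TS_N(t)\,dt=O_N\Bigl(\frac{T}{\log^2T}\Bigr),\qquad
S_N(T)=O_N\Bigl(\frac{T}{\log T}\Bigr).
\end{equation}
They raised the problem of evaluating the first implied constant, which governs
Turing's method for certifying lists of eigenvalues.

For $N=1$ this was done by Booker and Platt \cite{BP}, who proved that
\begin{equation}\label{BP}
\frac1T\int_0^TS_1(t)\,dt\le\Bigl(1+\frac{6.59125}{\log T}\Bigr)
\Bigl(\frac{\pi}{12\log T}\Bigr)^2\qquad(T>1).
\end{equation}
They use Selberg's trace formula with test functions containing frequencies up
to about $2\log T$. Sarnak \cite{Sa} had observed that Kuznetsov's formula
doubles this range, and Li and Sarnak \cite{LS} developed the idea for the
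modular surface. Booker and Platt remark that it should divide the leading
constant in \eqref{BP} by four, but they do not carry this out. Weyl's laws with
uniformity in the level, and with unspecified constants, appear in
\cite{Pa,BM}.

Our main result is the following.

\begin{theorem}[Average and classical Weyl's laws for $\Gamma_0(N)^+$]
\label{main}
For every $\eps>0$ there are $\delta>0$ and $Q_0>1$ with the following property.
Let $N$ be square-free, $T\ge1$, $NT\ge Q_0$ and $4\le\kappa\le6$. Then
\begin{equation}\label{mainav}
-(1+\eps)\frac{\pi V\tau}{6\log^2(N^3\tau^\kappa)}\le\int_0^\tau S_N(t)\,dt
\le(1+\eps)\frac{\pi V\tau}{12\log^2(N^3\tau^\kappa)}
\end{equation}
and
\begin{equation}\label{maincl}
|S_N(\tau)|\le(1+\eps)\frac{V\tau}{2\log(N^3\tau^\kappa)}
\end{equation}
for all $\tau\in[T,2T]$ outside at most $T^{(\kappa-4)/2}(NT)^{-\delta}$ closed
intervals of length one. In particular, there are no exceptions when $\kappa=4$.
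\end{theorem}

No relation between $N$ and $T$ is assumed, and neither is Selberg's eigenvalue
conjecture. The leading constant in \eqref{BP} corresponds to $N=1$ and
$\kappa=2$. The case $N=1$, $\kappa=4$ confirms the remark of Booker and Platt,
and the idea behind it belongs to \cite{Sa,LS}. The new features are the range
$4<\kappa\le6$ and the uniformity in $N$. For example, $\pi/12$ in \eqref{BP}
becomes $\pi/36$ for almost all heights. The value $\kappa=6$ also has
consequences that hold for every large $T$.

\begin{corollary}\label{cor}
Fix $N$ and let $T\to\infty$. Then
\[
\frac1T\int_0^TS_N(t)^2\,dt\le(1+o(1))\Bigl(\frac{VT}{36\log T}\Bigr)^2,
\]
and at least $(3/\pi-o(1))\,T\log T$ of the numbers $t_j\in(0,T]$ are distinct.
\end{corollary}

With $\kappa=4$ the constants $36$ and $3/\pi$ would be $24$ and $2/\pi$.

Theorem \ref{main} has two limitations. For fixed $N$ it improves the constants
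in \eqref{old} but not the orders of magnitude. The computations in \cite{The}
suggest that the integral is in truth no larger than $T^{1/2}$, and we have not
been able to prove even $o(T/\log^2T)$. Also, we do not compute $Q_0$, so the
theorem does not replace \eqref{BP} in numerical work.

The paper is arranged as follows. Section \ref{prelim} sets up the two trace
formulas, uniformly in $N$, and lists the results we quote. Theorem \ref{main}
and Corollary \ref{cor} are proved in section \ref{proof}. In section
\ref{concl} we answer a question from \cite{JST} about groups of equal signature
and describe the obstacle to larger $\kappa$.

\section{Preliminaries}\label{prelim}

We put $\widehat f(u)=\int_\R f(t)e^{-iut}\,dt$. In an exponent, $\eps$ denotes
an arbitrarily small positive number. Implied constants may depend on it, and
later on a parameter $\eta$, but not on $N$ unless we say so. Note that
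$N^{1-\eps}\ll V\ll N$.

\subsection{Moonshine groups $\Gamma_0(N)^+$}

The square of the trace of \eqref{group} is an integer of the form $em^2$.
Elliptic elements therefore have order $2$, $3$, $4$ or $6$ in $\PSL(2,\R)$, and
an order above $2$ forces $e\le3$. Every closed geodesic has length at least
$2\log\frac{1+\sqrt5}2>\frac12$.

\begin{lemma}\label{classes}
Let $e\mid N$ and $R\ge2$. The elliptic and hyperbolic elements \eqref{group}
with this value of $e$ and with trace in $[-R,R]$ lie in
$O(e^{1/2}N^\eps R^5)$ conjugacy classes.
\end{lemma}

\begin{proof}
Write such an element as $e^{-1/2}A$ with $\tr A=em$. There are $O(R)$ choices
for $m$. The discriminant $D=e(em^2-4)$ of $A$ is non-zero, and
$|em^2-4|\le R^2$. The $\SL(2,\Z)$-classes of integral matrices with this trace
and determinant inject into the classes of binary quadratic forms of
discriminant $D$, so there are $O(|D|^{1/2+\eps})$ of them.

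The class of $A$ splits into $\Gamma_0(N)$-classes represented by
$\gamma^{-1}A\gamma$, where the first column of $\gamma\in\SL(2,\Z)$ runs over
$\prod_{p\mid N}\mathbb P^1(\Z/p\Z)$. The lower left entry is divisible by $p$
only if that column is an eigenvector of $A$ modulo $p$. This leaves at most two
choices at $p$, unless $A$ is scalar modulo $p$. In that case there are
$p+1\le2p$ choices, and $p^2\mid D$, so $p\mid em^2-4$. Hence at most $2^rR^2$
of the $\Gamma_0(N)$-classes are relevant. Multiplying the three counts proves
the lemma.
\end{proof}

\subsection{Selberg's trace formula and the main term}

By \cite[\S2.1]{JST}, the scattering determinant of $X_N$ is
$\varphi_N=\varphi_1D_N$, where
\[
\varphi_1(s)=\sqrt\pi\,\frac{\Gamma(s-1/2)\zeta(2s-1)}{\Gamma(s)\zeta(2s)},
\qquad D_N(s)=\prod_{p\mid N}\frac{1+p^{1-s}}{1+p^s}.
\]
Define the real, even function
\begin{multline*}
\mu(t)=\frac{V}{2\pi}t\tanh\pi t+\sum_{i=1}^l\sum_{k=1}^{m_i-1}
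\frac{\cosh\pi(1-2k/m_i)t}{2m_i\sin(\pi k/m_i)\cosh\pi t}\\
+\frac1\pi\Bigl(\log\frac\pi2-\Re\frac{\Gamma'}{\Gamma}(1+it)
-\Re\frac{\Gamma'}{\Gamma}(\tfrac12+it)\Bigr)
+\frac1{2\pi}\frac{D_N'}{D_N}(\tfrac12+it),
\end{multline*}
and put
\begin{equation}\label{defM}
\M_N(T)=\int_0^T\mu(t)\,dt-n_N-m_{1/4,N},\qquad S_N=\mathcal N_N-\M_N.
\end{equation}
Lemma \ref{classes} gives $l\ll N^{2/3}$, and each $p\mid N$ contributes
$O(\log p)$ to $D_N'/D_N$ on the critical line. Hence
\begin{equation}\label{mu}
\mu(t)=\frac{V}{2\pi}t\tanh\pi t+O\bigl(N^{2/3}+\log(2+|t|)\bigr)
\ll V|t|+N^{2/3}.
\end{equation}

\begin{remark}
Integrating $\mu$ term by term, as in \cite[\S3]{JST}, gives the main term of
\cite[Theorem 1]{JST} up to $O_N(1/T)$. Such a difference changes the integral
of $S_N$ by only $O_N(\log T)$. One constant needs adjusting: where
\eqref{defM} produces $-n_N-1/4$, that theorem has $-n_N/2-3/4$. The two agree
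when $n_N=1$, as Selberg's conjecture predicts. In general, Theorem \ref{main}
shows that $-n_N-1/4$ is the value for which $S_N$ has mean zero.
\end{remark}

\begin{lemma}\label{STF}
Let $h$ be an even Schwartz function with $\widehat h$ supported in $[-U,U]$.
Then
\[
\sum_{j\ge0}h(t_j)=\int_0^\infty h(t)\mu(t)\,dt
+O\Bigl(N^{2/3}e^{3U}\sup_{|u|\ge1/2}|\widehat h(u)|\Bigr).
\]
\end{lemma}

\begin{proof}
We use the trace formula \cite[Theorem 10.2]{Iw02}. We have
$\varphi_N(1/2)=-1$ and
\[
\frac{\varphi_1'}{\varphi_1}(\tfrac12+it)=2\log\pi
-2\Re\frac{\Gamma'}{\Gamma}(\tfrac12+it)-4\Re\frac{\zeta'}{\zeta}(1+2it).
\]
Approaching the line $\Re s=1$ from the right, and allowing for the pole of
$\zeta$, gives
\[
-\frac1\pi\int_\R h(t)\Re\frac{\zeta'}{\zeta}(1+2it)\,dt
=\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{n}\widehat h(2\log n)-\frac{h(0)}2 .
\]
The last term cancels the term $\frac14(1-\varphi_N(1/2))h(0)$ of the trace
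formula, which becomes
\[
\sum_{j\ge0}h(t_j)=\int_0^\infty h(t)\mu(t)\,dt
+\frac1{2\pi}\sum_{\{\gamma\}}
\frac{\ell_{\gamma_0}\,\widehat h(\ell_\gamma)}{2\sinh(\ell_\gamma/2)}
+\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{n}\widehat h(2\log n).
\]
Here $\{\gamma\}$ runs over the hyperbolic classes, $\ell_\gamma$ is the length
of $\gamma$, and $\gamma_0$ is the underlying primitive element. The
coefficients in both sums are at most one, and the arguments of $\widehat h$
exceed $1/2$. Now apply Lemma \ref{classes} with $R=2\cosh(U/2)$ and sum over
$e\mid N$.
\end{proof}

\subsection{Maass forms on $\Gamma_0(N)^+$}\label{maass}

The non-constant $L^2$-eigenfunctions on $X_N$ are the cusp forms on
$\Gamma_0(N)$ fixed by all Atkin--Lehner involutions $W_p$. Let $f$ be a newform
of level $M\mid N$. On the span of the $f(dz)$, $d\mid N/M$, the involution
$W_p$ acts as a sign if $p\mid M$. If $p\nmid M$, it exchanges $f(dz)$ and
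$f(pdz)$ for $p\nmid d$; see \cite{AL}. So there is an orthonormal basis of cusp
forms
\begin{equation}\label{basis}
u_j(z)=c_j\sum_{d\mid N/M_j}f_j(dz)
=\sum_{n\ne0}\rho_j(n)\,y^{1/2}K_{it_j}(2\pi|n|y)e^{2\pi inx}\qquad(j\ge1),
\end{equation}
where $f_j$ runs once over the newforms of levels $M_j\mid N$ that are invariant
under $\Gamma_0(M_j)^+$. We set
\[
a_j(n)=\frac{\pi V}{4}\,\frac{|\rho_j(n)|^2}{\cosh\pi t_j}.
\]
By the Rankin--Selberg method \cite[\S8.2]{Iw02}, the series
$\sum_{n\ge1}a_j(n)n^{-s}$ has residue $1$ at $s=1$.

We quote four facts.

\begin{enumerate}
\item[(F1)] For $j\ge1$ we have $|\Im t_j|\le7/64$, and the Hecke eigenvalues of
$f_j$ satisfy $|\lambda(p)|\le p^{7/64}+p^{-7/64}$ \cite{KS}.

\item[(F2)] For $\sigma\ge0$, the number of $j\ge1$ with $|\Im t_j|>\sigma$ is
$O(N^{1-4\sigma+\eps})$. This is known for $\Gamma_0(N)$
\cite[Theorem 11.7]{Iw02}, and hence for $\Gamma_0(N)^+$.

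\item[(F3)] As the levels are square-free, the lifts $\sym^2f_j$ are cuspidal on
$\GL_3$ \cite{GJ} and pairwise distinct \cite[Appendix]{DK}. The analytic
conductor of $\sym^2f_j$ is $\mathfrak c_j\ll M_j^2(1+|t_j|)^2$. One has
$L(1,\sym^2f_j)\gg\mathfrak c_j^{-\eps}$ \cite{HL}, and for
$1/2\le\Re s\le4$ the convexity bound
$L(s,\sym^2f_j)\ll(\mathfrak c_j|s|^3)^{\max(1-\Re s,0)/2+\eps}$ holds; see
\cite[\S3]{HT}.

\item[(F4)] Let $\mathcal S$ be a set of cuspidal representations of $\GL_3$
over $\mathbb Q$ with trivial central character and analytic conductor at most
$\mathfrak c$. For $H\ge1$ and $0\le\sigma\le1$, their $L$-functions have in
total $\ll(|\mathcal S|^4(\mathfrak cH)^{56})^{1-\sigma+\eps}$ zeros with
$\Re s\ge\sigma$ and $|\Im s|\le H$ \cite[Theorem 1.1]{HT}.
\end{enumerate}

\subsection{Kuznetsov's formula}

The positive lower left entries of $\Gamma_0(N)^+$ are the numbers
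$c=mN/\sqrt v$ with $v\mid N$ and $(m,v)=1$. Put $q=mN/v$. The matrices with
this entry are
$v^{-1/2}\left(\begin{smallmatrix}va&b\\mN&vd\end{smallmatrix}\right)$ with
$vad-bq=1$. The Kloosterman sum of $\Gamma_0(N)^+$ with modulus $c$ and both
frequencies equal to $n\ge1$ is therefore the classical sum $S(n\bar v,n;q)$. We
write $b_{n,v}(m)=S(n\bar v,n;q)/c$, and $b_{n,v}(m)=0$ if $(m,v)>1$. These
numbers are real. The trivial bound and Weil's bound give
\begin{equation}\label{weil}
|b_{n,v}(m)|\le1,\qquad b_{n,v}(m)\ll n^{1/2}(mN)^{-1/2+\eps}.
\end{equation}

Let $h$ be even, entire and rapidly decreasing in horizontal strips. Kuznetsov's
formula \cite[Theorem 9.3]{Iw02} for $\Gamma_0(N)^+$ reads
\begin{equation}\label{kuz}
\sum_{j\ge1}a_j(n)h(t_j)
+\frac{V}{16}\int_\R\frac{|\rho(n,t)|^2}{\cosh\pi t}h(t)\,dt
=\frac{V}{4\pi}\int_\R h(t)\,t\tanh(\pi t)\,dt+\mathcal K_n,
\end{equation}
where
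\[
\mathcal K_n=\frac{iV}{2}\sum_{v\mid N}\sum_{m\ge1}b_{n,v}(m)
\int_\R J_{2it}\Bigl(\frac{4\pi n\sqrt v}{mN}\Bigr)
\frac{t\,h(t)}{\cosh\pi t}\,dt .
\]
Here $\rho(n,t)$ is the $n$th coefficient of the Eisenstein series
$E_N(z,1/2+it)$, normalized as in \eqref{basis}. We have
$E_N(z,s)=\prod_{p\mid N}(1+p^s)^{-1}\sum_{d\mid N}E_1(dz,s)$, because for
$\Re s>1$ the difference of the two sides is a bounded eigenfunction on $X_N$
and so vanishes. The expansion of $E_1$ and the bound
$1/\zeta(1+2it)\ll\log(2+|t|)$ then give
\begin{equation}\label{eis}
\frac{V|\rho(n,t)|^2}{\cosh\pi t}\ll n^2N^\eps\log^2(2+|t|).
\end{equation}

\subsection{Extremal functions}\label{extremal}

Let $g_0(x)=1/2$ for $x\le0$ and $g_0(x)=-1/2$ for $x>0$, and let
$g_1(x)=|x|/2$. For $\alpha\in\{0,1\}$ there are entire functions $g_\alpha^\pm$
of exponential type at most $1$ with $g_\alpha^-\le g_\alpha\le g_\alpha^+$ on
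$\R$, such that the integrals
$I_\alpha^\pm=\int_\R|g_\alpha^\pm-g_\alpha|\,dx$ equal
\begin{equation}\label{I}
I_0^+=I_0^-=\pi,\qquad I_1^+=\pi^2/6,\qquad I_1^-=\pi^2/3 .
\end{equation}
These are the functions of Beurling (see \cite{Va}) and Littmann \cite{Lit},
rescaled from type $2\pi$. The use of Littmann's functions in this problem is
due to \cite{BP}.

\section{Average Weyl's law for $\Gamma_0(N)^+$}\label{proof}

Throughout this section $T\ge1$, $Q=3NT$ and $\LL=\log Q$, so that
$Q^{1-\eps}\ll VT\ll Q$. Put $x_j=\Re t_j$, and call $j$ \emph{small} if
$x_j=0$. By \eqref{defM},
$S_N(\tau)=\#\{j\ge0:x_j\le\tau\}-\int_0^\tau\mu(t)\,dt$ for $\tau>0$. We extend
$S_N$ to an odd function $S$. Its derivative is the even measure
\[
dS=\sum_{j\ge0}(\delta_{x_j}+\delta_{-x_j})-\mu(t)\,dt .
\]
We write $S^{[0]}(\tau)=S(\tau)$ and $S^{[1]}(\tau)=\int_0^\tau S(t)\,dt$.

The proof treats the frequencies of $dS$ in three ranges. Selberg's formula
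disposes of those below $\LL/100$. Kuznetsov's formula handles those up to
nearly $\log(N^3T^\kappa)$. The remaining ones are controlled by positivity.

\subsection{Reduction to a local problem}

Choose $\phi$ so that $\widehat\phi$ is smooth and even, positive on
$(-1/200,1/200)$ and zero elsewhere. Let $\psi=\phi^2$, scaled so that
$\int_\R\psi=1$. Then $\widehat\psi$ is positive on $(-1/100,1/100)$ and zero
elsewhere, $\psi\ge0$ on $\R$, and
\[
\psi(x)\gg1\quad(-1\le x\le1),\qquad\psi(iy)\gg e^{|y|/200}\quad(y\in\R),\qquad
\psi(z)\ll e^{|\Im z|/100}.
\]
Put $\psi_\LL(t)=\LL\psi(\LL t)$. We shall apply Lemma \ref{STF} with
$U\le\LL/50$ and with $\widehat h(u)\ll1$ for $|u|\ge1/2$. Its error term is
then $\ll Q^{3/4}\ll VT\LL^{-3}$.

\begin{lemma}\label{coarse}
For every real $a$,
\[
\sum_{j\text{ small}}Q^{|t_j|/100}\ll\frac{VT}{\LL^2},\qquad
\int_{|t-a|\le1/\LL}|dS(t)|\ll\frac{V|a|}{\LL}+\frac{VT}{\LL^2}.
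\]
\end{lemma}

\begin{proof}
For the first bound take $h(t)=\psi(2\LL t)$ in Lemma \ref{STF}. All spectral
terms are non-negative, and a small $j$ contributes $\gg Q^{|t_j|/100}$. By
\eqref{mu}, the integral is $\ll V\LL^{-2}+N^{2/3}$.

For the second take $h(t)=\psi(\LL(t-a))+\psi(\LL(t+a))$. The first bound covers
the contribution of the small $j$, both to the trace formula and to $|dS|$. The
other spectral terms are non-negative, and they are $\gg1$ if $t_j$ is within
$1/\LL$ of $\pm a$. The integrals involving $\mu$ are estimated by \eqref{mu}.
\end{proof}

Taking $T=1$ and adding up $O(\LL)$ intervals, we obtain at every level
\begin{equation}\label{unit}
\#\{j:|x_j-a|\le1\}\ll V(1+|a|).
\end{equation}

Let $F_\alpha=g_\alpha-g_\alpha*\psi_\LL$. Since $\psi$ is an even Schwartz
function of integral one,
\begin{equation}\label{Fdecay}
F_\alpha(t)\ll\LL^{-\alpha}(1+\LL|t|)^{-6}.
\end{equation}
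Fix $0<\eta<1/20$ and put $\Phi(t)=Q^{-\eta t^2}$.

\begin{lemma}\label{local}
For $\alpha\in\{0,1\}$ and $\tau\in[T,2T]$,
\begin{align}
S^{[\alpha]}(\tau)&=\int_\R F_\alpha(t-\tau)\,dS(t)+O(VT\LL^{-\alpha-2})
\label{loc1}\\
&=\int_\R(F_\alpha\Phi)(t-\tau)\,dS(t)+O(VT\LL^{-\alpha-2}).\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi_0$ be the indicator function of $[-\tau,\tau]$, and let
$\chi_1(t)=\max(\tau-|t|,0)$. Then
$S^{[\alpha]}(\tau)=\frac12\int\chi_\alpha\,dS$ and
$\chi_\alpha(t)=g_\alpha(t-\tau)+g_\alpha(-t-\tau)-2\alpha g_1(t)$. With
$h_\alpha=\chi_\alpha*\psi_\LL$, it follows that
\[
S^{[\alpha]}(\tau)=\int_\R F_\alpha(t-\tau)\,dS(t)-\alpha\int_\R F_1\,dS
+\Bigl(\sum_{j\ge0}h_\alpha(x_j)-\int_0^\infty h_\alpha(t)\mu(t)\,dt\Bigr).
\]
By \eqref{Fdecay} and Lemma \ref{coarse}, $\int F_1\,dS\ll VT\LL^{-3}$.

The transforms $\widehat\chi_0(u)=2u^{-1}\sin\tau u$ and
$\widehat\chi_1(u)=2u^{-2}(1-\cos\tau u)$ are bounded for $|u|\ge1/2$. By Lemma
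\ref{STF}, the bracket is therefore $O(VT\LL^{-3})$ once $x_j$ is replaced by
$t_j$. This replacement affects only the small $j$. The derivatives
\[
h_0'(z)=\psi_\LL(z+\tau)-\psi_\LL(z-\tau),\qquad
h_1''(z)=\psi_\LL(z+\tau)+\psi_\LL(z-\tau)-2\psi_\LL(z)
\]
are $O(\LL Q^{|\Im z|/100})$, and $h_1'(0)=0$. Integration along the imaginary
axis gives $h_\alpha(t_j)-h_\alpha(0)\ll\LL^{-\alpha}Q^{|t_j|/100}$ for small
$j$. Now \eqref{loc1} follows from Lemma \ref{coarse}.

Finally, $0\le1-\Phi(t)\le\LL t^2$, so
$F_\alpha(t)(1-\Phi(t))\ll\LL^{-\alpha-1}(1+\LL|t|)^{-4}$. Another application
of Lemma \ref{coarse} gives \eqref{loc2}.
\end{proof}

\subsection{Removing the weights}

Following Iwaniec \cite{Iw84}, we remove the weights in \eqref{kuz} by averaging
over $n$. The average must be very short, so as not to lengthen the sums of
Kloosterman sums. A zero density estimate makes this possible, in the manner of
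\cite{KM}. Fix a smooth $W\ge0$ supported in $[1,2]$ with $\int W=1$, and set
\[
Y=Q^\eta,\qquad w_j=\frac1Y\sum_nW\Bigl(\frac nY\Bigr)a_j(n),\qquad
\beta=\frac1{2000}.
\]

\begin{lemma}\label{weights}
We have $w_j\ll(Q(1+|t_j|))^\eps$ for all $j\ge1$. For every real $a$,
\[
\sum_{\substack{j\ge1,\ x_j\le Q\\|x_j-a|\le1}}|w_j-1|
\ll Q^\eps\bigl(N(1+|a|)Y^{-\beta}+Q^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Write $f=f_j$ and $M=M_j$, and let $\lambda(n)$ be the Hecke eigenvalues of $f$.
By \eqref{basis}, $a_j(n)$ is proportional to the square of the multiplicative
function $\sum_{d\mid(n,N/M)}d^{1/2}\lambda(n/d)$. If $p\mid M$, then
$\lambda(p^k)^2=p^{-k}$. If $p\nmid M$, the Hecke recursion gives
\[
\sum_{k\ge1}\lambda(p^k)\lambda(p^{k-1})p^{-ks}
=\frac{\lambda(p)}{p^s+1}\sum_{k\ge0}\lambda(p^k)^2p^{-ks}.
\]
Since the residue at $s=1$ is $1$, we find that
\begin{equation}\label{RS}
R_j(s):=\sum_{n\ge1}\frac{a_j(n)}{n^s}=\frac{\zeta(2)\zeta(s)}{\zeta(2s)}\,
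\frac{L(s,\sym^2f)}{L(1,\sym^2f)}\,\frac{P(s)}{P(1)},
\end{equation}
where
\[
P(s)=\prod_{p\mid M}(1+p^{-s})^{-1}\prod_{p\mid N/M}
\Bigl(1+p^{1-s}+\frac{2p^{1/2}\lambda(p)}{p^s+1}\Bigr).
\]
By (F1), $p^{1/2}|\lambda(p)|\le0.95(p+1)$. Hence $P(1)\gg N^{-\eps}$, and
$P(s)\ll N^\eps(N/M)^{\max(1-\Re s,0)}$ for $\Re s\ge1-\beta$. By positivity,
$w_j\ll Y^\eps R_j(1+\eps)$, and the first assertion follows from (F3).

There are $O(Q^3)$ forms with $x_j\le Q$, and they have $\mathfrak c_j\ll Q^4$.
By (F4), for all but $O(Q^{1/2})$ of them $L(s,\sym^2f_j)$ has no zero with
$\Re s\ge1-3\beta$ and $|\Im s|\le2Q$. The excluded forms contribute
$O(Q^{1/2+\eps})$ to the sum.

For each remaining form and $|\xi|\le Q$, we use Littlewood's argument on
circles centred at $3+i\xi$. The convexity bound and the Borel--Carath\'eodory
theorem give $\log L\ll\LL$ on the circle of radius $2+2\beta$. On the circle of
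radius $1/2$ we have $\log L\ll1$. The three circles theorem then gives
$L(1-\beta+i\xi,\sym^2f_j)\ll Q^\eps$.

Let $\widetilde W$ be the Mellin transform of $W$, so that
\[
w_j=\frac1{2\pi i}\int_{(2)}\widetilde W(s)Y^{s-1}R_j(s)\,ds .
\]
Move the contour to $\Re s=1-\beta$. The pole contributes $1$. The range
$|\Im s|>Q$ is negligible, by the convexity bound and the rapid decay of
$\widetilde W$. So \eqref{RS} gives $w_j-1\ll Q^\eps(N/(M_jY))^\beta$. By
\eqref{unit} at level $M$, there are $O(M(1+|a|))$ indices with $M_j=M$ and
$|x_j-a|\le1$. Summing over $M\mid N$ completes the proof.
\end{proof}

\subsection{The local Fourier transform of the spectrum}

Define
\[
K(\tau,u)=\int_\R\Phi(t-\tau)e^{iut}\,dS(t).
\]
We bound $K(\tau,u)$ by Dirichlet series, evaluated near $\tau$, whose
coefficients depend on neither $u$ nor $\tau$. One mean value estimate then
controls all frequencies $u$ at once. Mean squares of the Kloosterman side of
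Kuznetsov's formula have been used in a related way for the prime geodesic
theorem \cite{CG,BBHM}.

\begin{proposition}\label{key}
Let $C\ge1$, and suppose that $X:=NT^2C^2\le N^3T^6$. There are numbers
$B_a\ge0$, indexed by the integers $1\le a\le2T$, such that
\begin{equation}\label{Bbounds}
B_a\ll Q^{2\eta}\Bigl(\frac{C}{NT}\Bigr)^{1/2},\qquad
\sum_aB_a^2\ll Q^{4\eta}\,\frac{T+C}{NT},
\end{equation}
and such that, for all $\tau\in[T,2T]$ and $|u|\le\log X$,
\[
K(\tau,u)\ll VT\bigl(Q^{-\beta\eta/2}+B_{\lfloor\tau\rfloor}\bigr).
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(VTQ^{-\beta\eta/2})$. Put
$h(t)=\Phi(t-\tau)e^{iut}+\Phi(t+\tau)e^{-iut}$. Then
\[
K(\tau,u)=\sum_{j\ge0}h(x_j)-\int_0^\infty h(t)\mu(t)\,dt,
\]
and for real $\xi$ and $\sigma$,
\begin{equation}\label{hbound}
|h(\xi-i\sigma)|\le Q^{\eta\sigma^2}X^{|\sigma|}
\bigl(\Phi(\xi-\tau)+\Phi(\xi+\tau)\bigr).
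\end{equation}

\emph{Step 1: passage to Kuznetsov's formula.}
We first replace $\sum_{j\ge0}h(x_j)$ by $\sum_{j\ge1}w_jh(t_j)$. For
$0<t_j\le Q$ the error is negligible by Lemma \ref{weights}. For $t_j>Q$ we have
$|h(t_j)|\le2Q^{-\eta t_j^2/9}$, so these terms are negligible in both sums.

There are $O(V)$ small $j$, and $|h(0)|\le2Q^{-\eta}$, so they are negligible in
the unweighted sum. For small $j\ge1$, \eqref{hbound} and (F1) give
\[
h(t_j)\ll Q^{-\eta/2}(N^3T^6)^{|t_j|}\le Q^{-\eta/2}\,TN^{3|t_j|}.
\]
By (F2) and partial summation, the sum of $N^{3|t_j|}$ over these $j$ is
$O(N^{1+\eps})$. So they are negligible in the weighted sum too.

By \eqref{mu}, we may replace $\mu(t)$ by $\frac V{2\pi}t\tanh\pi t$. Now
average \eqref{kuz} over $n$ with the weights $Y^{-1}W(n/Y)$, whose sum is
$1+O(1/Y)$. By \eqref{eis}, the continuous spectrum contributes $O(Y^2Q^\eps)$.
Up to a negligible error, therefore,
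\[
K(\tau,u)=\frac1Y\sum_nW\Bigl(\frac nY\Bigr)\mathcal K_n .
\]

\emph{Step 2: the Bessel function.}
Its argument $x=4\pi n\sqrt v/(mN)$ satisfies $x\le8\pi YN^{-1/2}\ll T^{1/2}$.
For real $t$ the power series gives
\begin{equation}\label{bessel}
J_{2it}(x)=\frac{(x/2)^{2it}}{\Gamma(1+2it)}
\Bigl(1+O\Bigl(x^2\exp\frac{x^2}{1+|t|}\Bigr)\Bigr).
\end{equation}
The function $\omega(t)=t/(\Gamma(1+2it)\cosh\pi t)$ is holomorphic for
$|\Im t|<1/2$. By Stirling's formula,
\begin{equation}\label{omega}
\omega(\xi-i\sigma)\ll(1+|\xi|)^{1/2-2\sigma}\qquad(0\le\sigma\le1/3).
\end{equation}
The product $\Phi(t\pm\tau)^{1/2}\exp(x^2/(1+|t|))$ is bounded. This is clear
for $|t|\ge T/2$, and otherwise the product is at most
$\exp(-\eta T^2/8+O(T))$. Since $|b_{n,v}(m)|\le1$, the error term in
\eqref{bessel} contributes to $\mathcal K_n$ an amount
\[
\ll VT^{1/2}n^2\sum_{v\mid N}\sum_{m\ge1}\frac{v}{m^2N^2}\ll T^{1/2}Q^{3\eta},
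\]
which is negligible. We are left with
\begin{equation}\label{lead}
\frac{iV}2\sum_{v\mid N}\sum_{m\ge1}b_{n,v}(m)
\int_\R\Bigl(\frac{2\pi n\sqrt v}{mN}\Bigr)^{2it}\omega(t)h(t)\,dt .
\end{equation}

\emph{Step 3: separation of the variables.}
For $m\le C$ we keep the integral on the real line, and for $m>C$ we move it to
$\Im t=-1/3$. This leads to the Dirichlet series
\[
Z_1(\xi)=\sum_{m\le C}b_{n,v}(m)\,m^{-2i\xi},\qquad
Z_2(\xi)=\sum_{m>C}b_{n,v}(m)\Bigl(\frac Cm\Bigr)^{2/3}m^{-2i\xi}.
\]
They converge absolutely by \eqref{weil}, and $|Z_k(-\xi)|=|Z_k(\xi)|$.

Let $a=\lfloor\tau\rfloor$. For $|\theta|\le1$ we have
$(1+|\xi|)^\theta\Phi(\xi-\tau)\ll T^\theta(1+|\xi-a|)^{-2}$. By \eqref{hbound}
and \eqref{omega}, the shift of contour costs, apart from $(C/m)^{2/3}$, a
factor
\[
\ll Q^{\eta/9}\Bigl(\frac{n\sqrt v\,X^{1/2}}{CNT}\Bigr)^{2/3}
=Q^{\eta/9}n^{2/3}\Bigl(\frac vN\Bigr)^{1/3}\ll Q^\eta .
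\]
So the average of \eqref{lead} over $n$ is $O(VTB_a)$, where
\[
B_a=\frac{Q^\eta}{T^{1/2}Y}\sum_{Y\le n\le2Y}\ \sum_{v\mid N}\
\int_\R\frac{|Z_1(\xi)|+|Z_2(\xi)|}{(1+|\xi-a|)^2}\,d\xi .
\]

\emph{Step 4: the size of $B_a$.}
By \eqref{weil}, $Z_k(\xi)\ll Q^\eps(YC/N)^{1/2}$. This gives the first bound in
\eqref{Bbounds}.

For the second we use the mean value theorem of Montgomery and Vaughan
\cite[Corollary 3]{MV}. It shows that the integral of
$|\sum_m\gamma_mm^{-2i\xi}|^2$ over any interval of length $T$ is
$O(\sum_m(T+m)|\gamma_m|^2)$. By \eqref{weil}, the integral of $|Z_k|^2$ over
such an interval is $O(Q^\eps Y(T+C)/N)$. We also have
$\sum_{a\le2T}(1+|\xi-a|)^{-2}\ll(1+|\xi|/T)^{-2}$. The Cauchy--Schwarz
inequality now yields
\[
\sum_aB_a^2\ll\frac{Q^{2\eta+\eps}}{T}\max_{n,v,k}
\int_\R\frac{|Z_k(\xi)|^2}{(1+|\xi|/T)^2}\,d\xi
\ll Q^{4\eta}\,\frac{T+C}{NT}.\qedhere
\]
\end{proof}

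\subsection{Proof of Theorem \ref{main}}

Let $Q$ be large in terms of $\eta$, and put
\[
E=T^{(\kappa-4)/2},\qquad C=NTEQ^{-10\eta},\qquad
X=NT^2C^2=N^3T^\kappa Q^{-20\eta},\qquad L=\log X .
\]
Then Proposition \ref{key} applies. Since $\log(N^3T^\kappa)\ge2\LL$,
\begin{equation}\label{Lsize}
\LL\le(1-10\eta)\log(N^3T^\kappa)\le L\le6\LL .
\end{equation}

Call the interval $[a,a+1]$ exceptional if $B_a>Q^{-\eta/4}$. If
$E\le Q^{5\eta}$, the first bound in \eqref{Bbounds} gives
$B_a\ll Q^{-\eta/2}$, so no interval is exceptional. If $E>Q^{5\eta}$, the
second bound shows that the number of exceptional intervals is
\[
\ll Q^{9\eta/2}(1+EQ^{-10\eta})\ll EQ^{-\eta/2}.
\]
In both cases there are at most $E(NT)^{-\eta/4}$ of them. Let $\tau\in[T,2T]$
lie in none of them. Then
\begin{equation}\label{gap}
K(\tau,u)\ll VTQ^{-\beta\eta/2}\qquad(|u|\le L).
\end{equation}

Using the functions of section \ref{extremal}, set
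\[
F_\alpha^\pm(t)=L^{-\alpha}g_\alpha^\pm(Lt)-(g_\alpha*\psi_\LL)(t).
\]
Since $L^{-\alpha}g_\alpha(Lt)=g_\alpha(t)$, we have
$F_\alpha^-\le F_\alpha\le F_\alpha^+$ and
$\int_\R|F_\alpha^\pm-F_\alpha|\,dt=I_\alpha^\pm L^{-\alpha-1}$. The functions
$F_\alpha^\pm$ are integrable, and entire of exponential type at most $L$. By
the Paley--Wiener theorem their Fourier transforms are supported in $[-L,L]$,
and these transforms are $O(1)$. Fourier inversion and \eqref{gap} give
\begin{equation}\label{band}
\int_\R(F_\alpha^\pm\Phi)(t-\tau)\,dS(t)
=\frac1{2\pi}\int_{-L}^L\widehat{F_\alpha^\pm}(u)e^{-iu\tau}K(\tau,u)\,du
\ll VT\LL^{-3}.
\end{equation}

As measures, $dS\ge-\mu(t)\,dt$. Therefore \eqref{loc2} and \eqref{band} imply,
for either sign,
\[
\pm S^{[\alpha]}(\tau)\le
\int_\R\bigl(|F_\alpha^\pm-F_\alpha|\,\Phi\bigr)(t-\tau)\,\mu(t)\,dt
+O(VT\LL^{-\alpha-2}).
\]
By \eqref{mu} and the bound $|t|\Phi(t)\ll\LL^{-1/2}$, we have
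$\Phi(t-\tau)\mu(t)\le(1+O(\LL^{-1/2}))V\tau/2\pi$ for all real $t$. Hence
\[
\pm S^{[\alpha]}(\tau)\le\bigl(1+O(\LL^{-1/2})\bigr)\,
\frac{V\tau}{2\pi}\,\frac{I_\alpha^\pm}{L^{\alpha+1}} .
\]
Insert \eqref{I} and \eqref{Lsize}, and note that
$\log(N^3\tau^\kappa)=\log(N^3T^\kappa)+O(1)$. Choosing first $\eta$ small and
then $Q_0$ large in terms of $\eps$, we obtain \eqref{mainav} and \eqref{maincl}
with $\delta=\eta/4$.\qed

\subsection{Proof of Corollary \ref{cor}}

Here the implied constants may depend on $N$. Theorem \ref{main} with $\kappa=4$
shows that $S(t)$ and $S^{[1]}(t)$ are $O(1+|t|)$. Now apply the theorem with
$\kappa=6$. By \eqref{unit}, its exceptional intervals contain only
$O(T^{2-\delta})$ of the $t_j\in(T,2T]$.

Integration by parts gives
\[
\int_T^{2T}S(t)^2\,dt=-\sum_{T<t_j\le2T}S^{[1]}(t_j)
+\int_T^{2T}S^{[1]}(t)\mu(t)\,dt+O(T^2).
\]
On $[T,2T]$, formula \eqref{loc1} says that $S^{[1]}=(F_1*S)'+O(T\LL^{-3})$,
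and $F_1*S=O(T)$ there. Since $\mu(t)=Vt/2\pi+O(\LL)$, a further integration by
parts shows that the last integral is $O(T^3\LL^{-3})$. To the sum we apply the
lower bound in \eqref{mainav}, followed by Weyl's law. This gives
\[
\int_T^{2T}S(t)^2\,dt\le(1+\eps+o(1))\frac{\pi V}{216\log^2T}\cdot
\frac V{2\pi}\int_T^{2T}t^2\,dt .
\]
Summation over dyadic intervals proves the first assertion.

The multiplicity of $t_j$ is the jump of $S$ at $t_j$. Outside the exceptional
intervals it is at most $(1+\eps)Vt_j/(6\log t_j)$, by \eqref{maincl}. The
number of distinct $t_j\le T$ is the sum over $j$ of the reciprocal
multiplicities. It is therefore at least
\[
\frac{1+o(1)}{1+\eps}\int_1^T\frac{6\log t}{Vt}\cdot\frac{Vt}{2\pi}\,dt
=\frac{1+o(1)}{1+\eps}\cdot\frac3\pi\,T\log T .
\]
As $\eps$ is arbitrary, the second assertion follows.\qed

\medskip
We record Theorem \ref{main} for the three groups singled out in \cite{JST}.
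Their volumes are $\pi/3$, $\pi$ and $\pi$.

\begin{corollary}[Average Weyl's law for $\PSL(2,\Z)$, $\Gamma_0(5)^+$ and
$\Gamma_0(6)^+$]
Let $A_1=(\pi/24)^2$ and $A_5=A_6=\pi^2/192$. For $N\in\{1,5,6\}$ and
$T\to\infty$,
\[
-2A_N-o(1)\le\frac{\log^2T}{T}\int_0^TS_N(t)\,dt\le A_N+o(1).
\]
For $T$ outside a set of density zero, one may take $A_1=(\pi/36)^2$ and
$A_5=A_6=\pi^2/432$.
\end{corollary}

\section{Concluding remarks}\label{concl}

\subsection{Equal signatures and different Weyl's laws}

The coefficient of $T$ in Weyl's law determines $N$. It is asked in
\cite[\S5.1]{JST} whether arbitrarily many topologically equivalent surfaces
$X_N$ can have different Weyl's laws. Lemma \ref{classes} settles this, when
combined with the method of Erd\H{o}s \cite{Er} for popular values of Euler's
function.

\begin{proposition}
For every $k$ there are $k$ square-free levels $N$ for which the groups
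$\Gamma_0(N)^+$ have the same signature.
\end{proposition}

\begin{proof}
Let $x$ be large, $y=x^{3/10}$ and $r=\lfloor y\rfloor$. By
\cite[Theorem 1.1]{Lic}, there are $x^{1+o(1)}$ primes $p\in(x,2x]$ such that
$p+1$ has no prime factor above $y$. The products of $r$ distinct such primes
give at least $(x^{1+o(1)}/r)^r=x^{(7/10+o(1))r}$ levels $N\le(2x)^r$.

The volume of $X_N$ is determined by $\prod_{p\mid N}(p+1)$. This number is a
product of $O(r\log x)$ primes up to $y$, so it takes at most
$(O(r\log x))^{\pi(y)}=x^{o(r)}$ values. By Lemma \ref{classes}, $X_N$ has at
most $x^{(1/2+o(1))r}$ elliptic points of order $2$. It has at most $x^{o(r)}$
of order $3$, $4$ or $6$, because these require $e\le3$. These data determine
the genus by the Gauss--Bonnet formula. So at most $x^{(1/2+o(1))r}$ signatures
occur, and one of them is shared by at least $x^{(1/5+o(1))r}$ levels.
\end{proof}

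\subsection{The obstacle to further progress}

A constant density cannot be distinguished from equal point masses of spacing
$2\pi/L$ by test functions with frequencies in $(-L,L)$. For that arithmetic
progression the remainder is a sawtooth function, which attains all the
constants in \eqref{I}. Better constants thus require more information than
\eqref{gap}.

For fixed $N$, the restriction on $\kappa$ comes from Step 4 of Proposition
\ref{key}. To pass $\kappa=4$ at every height by this route, one would need a
power saving over Weil's bound in
\[
\sum_{m\le C}S(1,1;m)\,m^{-1-2iT}
\]
with $C$ slightly larger than $T$. To pass $\kappa=6$ at almost all heights, one
would need to improve on the mean value theorem for this sum with $C$ slightly
larger than $T^2$. We have proved neither estimate.

\end{document}
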